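\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}

\begin{document}
\title{Sharp Bounds on the Growth of Perturbations for the Lambert$W$ and Other Equations of State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark energy with the Lambert$W$ equation of state has been reported, from a numerical study at one wavenumber, to give more structure growth than the $\Lambda$CDM and CPL models. In this paper we treat the question analytically, for a general equation of state and sound speed. We construct a Lyapunov function for the relativistic linear perturbations of dust and a non-phantom fluid. Under one explicit condition on the sound speed, the matter velocity on every scale is bounded by the primordial curvature perturbation times a function of the expansion history alone. The bound is attained at zero sound speed. We then apply it to two forms of the Lambert$W$ model. In the two fluid model, with the parameters used in the earlier study, $\Omega_{m0}=0.3$ and equal primordial amplitudes, the sub-horizon matter contrast is below $0.65$ of its $\Lambda$CDM value and below $0.70$ of its CPL value for every constant sound speed. In the single fluid model the mass perturbation stops growing inside the Jeans length, and this also holds for the recent fit to DESI data.
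\end{abstract}
\maketitle

\section{Introduction}
Supernovae, the microwave background and baryon acoustic oscillations all indicate that the cosmic expansion is accelerating. A common description of this fact is a Dark Energy (DE) fluid with an equation of state (EoS) parameter $w(a)$; see \cite{CST,AT} for reviews. Saha and Bamba \cite{SB} proposed an EoS built from the Lambert$W$ function. Its two parameters were fitted to Hubble data in \cite{MS}, and recently to DESI, supernova and Hubble data in \cite{DSM}, both times at the background level. Its perturbations were studied by Banerjee {\it et al.} \cite{BDMSB}, who solved growth equations numerically for one wavenumber. They concluded that matter fluctuations grow more than in the $\Lambda$CDM and Chevallier-Polarski-Linder (CPL) \cite{CP,Linder} models, and that a single Lambert$W$ fluid clusters like ordinary matter.

\par For a general EoS, growth is well understood in two limits. For smooth DE, the expansion history is known to restrict it strongly \cite{MHH,Calderon}. For zero sound speed, DE moves with the matter \cite{Creminelli} and the growing mode is an explicit integral \cite{SV}. Between these limits there are analytic solutions in the matter era \cite{SK}, interpolation formulae \cite{Basse} and numerical results \cite{vDD,Nishimichi}. They suggest that, for $w>-1$, pressure reduces growth. We know of no proof that covers all scales and all DE fractions. Indeed, as we show below, the statement is false unless the sound speed is restricted.

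\par In the present work we prove such a statement for the full linearized Einstein equations, with no sub-horizon or quasi-static approximation. The new ingredient is an exact identity, equation (\ref{identity}), for a positive quadratic form in the perturbations. Its construction borrows two known ideas: the Sonin-P\'olya energy of an oscillator with varying coefficients \cite{Szego}, and weighting by a positive solution, as in the relative entropy method \cite{MMP}. Energy methods were used in \cite{AR} for the asymptotics of a single cosmological fluid.

\par The next section collects the background properties of the Lambert$W$ model. Section III derives the bounds and applies them to the two fluid and single fluid models. The last section discusses the results and their limits.

\section{Background evolution with the Lambert$W$ equation of state}
We consider a spatially flat Friedmann-Robertson-Walker universe containing dust (subscript $m$) and a separately conserved fluid (subscript $d$) with $p_d=w\rho_d$ and $\rho_d>0$. As in \cite{BDMSB}, radiation is left out. The present scale factor is $a=1$, and a prime denotes $d/d\ln a$ throughout. We define
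\begin{equation}
\ep_i=\frac{4\pi G(\rho_i+p_i)}{H^2},\qquad \ep=\ep_m+\ep_d,\qquad
c_a^2=w+\sigma,\qquad \sigma=-\frac{w'}{3(1+w)} .
\end{equation}
The background equations then give
\begin{equation}\label{bg}
3H^2=8\pi G(\rho_m+\rho_d),\qquad H'=-\ep H,\qquad [\ln|\rho_d+p_d|]'=-3(1+c_a^2).
\end{equation}

\par Let $W=W(a)$ be the positive solution of $We^W=a$, so that $W'=W/(1+W)$ and $W_0=W(1)=0.567143$. The Lambert$W$ EoS is \cite{SB}
\begin{equation}\label{eos}
w=\vartheta_1\ln W+\vartheta_2W^3,\qquad w'=\frac{\vartheta_1+3\vartheta_2W^3}{1+W}.
\end{equation}
We call $(\vartheta_1,\vartheta_2)=(-0.166,-4.746)$ fit I \cite{MS}; it is the one used in \cite{BDMSB}. We call $(0.087,-3.35)$ fit II \cite{DSM}. Fit I, together with its $1\sigma$ ranges $\pm0.104$ and $\pm0.479$, lies in the region
\begin{equation}
\mathcal R:\qquad \vartheta_1\le0,\qquad\vartheta_2\le0,\qquad w(1)>-1 .
\end{equation}
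In $\mathcal R$ the function $w$ is non-increasing, so $w>-1$ for all $a\le1$. For fit II, $w$ crosses $-1$ near $a=10^{-5}$, rises to a maximum and falls to $w(1)=-0.66$. We need three properties of the model for $a\le1$. All the numbers quoted in this paper come from evaluating closed expressions.

\begin{enumerate}
\item {\it Energy density.} Since $d\ln a=(1+W)\,dW/W$, the continuity equation integrates to\footnote{The expression quoted in \cite{BDMSB} has $\vartheta_1\ln W$ in place of $\frac12\vartheta_1\ln^2W$ and does not satisfy the continuity equation. In \cite{DSM} the integral is evaluated numerically.}
\begin{equation}\label{rho}
\frac{a^3\rho_d}{\rho_{d0}}=e^{3[J(W_0)-J(W)]},\qquad
J=\vartheta_1\Big(\tfrac12\ln^2W+W\ln W-W\Big)+\vartheta_2\Big(\frac{W^3}{3}+\frac{W^4}{4}\Big).
\end{equation}
Let $\mu$ be the infimum of $a^3\rho_d/\rho_{d0}$. In $\mathcal R$ we have $w\ge w(1)(W/W_0)^3>-(W/W_0)^3$, and integration gives $\mu\ge e^{-1-3W_0/4}$. For fit I, $J$ is largest at the zero of $w$, which lies between $W=0.336$ and $0.337$. There $J=-0.0573$, while $J(W_0)=-0.2905$. Hence
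\begin{equation}\label{mu}
\mu>0.24\ \ \mbox{in }\mathcal R,\qquad \mu>0.49\ \ \mbox{for fit I}.
\end{equation}

\item {\it Adiabatic sound speed.} Put $n=1.568>1+W_0$. Wherever $w'\le0$ and $\vartheta_1(\frac13-\ln W)\le\beta<1$, equation (\ref{eos}) gives $\sigma\ge(-w-\beta)/[n(1+w)]$. Therefore
\begin{equation}\label{ca}
c_a^2\ge(1+w)+\frac{1-\beta}{n(1+w)}-1-\frac1n\ge2\sqrt{\frac{1-\beta}{n}}-1-\frac1n .
\end{equation}
In $\mathcal R$ we may take $\beta=0$, so $c_a^2>-0.05$. For fit II, $w'\le0$ implies $W>0.2$; we may then take $\beta=0.17$ and obtain $c_a^2>-0.2$. Where $w'>0$ and $w>-1$, fit II has $c_a^2\ge w-0.029/(1+w)$, which increases with $a$. As $w(0.01)=-0.402$ and $w(0.04)=-0.284$, fit II has $c_a^2>-\frac12$ for $a\ge0.01$ and $c_a^2>-\frac13$ for $a\ge0.04$.

\item {\it Jeans wavenumber.} Let $c_s$ be the sound speed in the rest frame of the fluid, and put $k_J^2=4\pi Ga^2(\rho_d+p_d)/c_s^2$. By (\ref{bg}), $k_J$ is non-increasing when
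\begin{equation}\label{jeans}
(\ln c_s^2)'+1+3c_a^2\ge0 .
\end{equation}
For constant $c_s$ this holds in $\mathcal R$, and for fit II at $a\ge0.04$. In $\mathcal R$ it also holds for $c_s^2=1+c_a^2$, which is the choice of \cite{BDMSB}, read here as a rest frame sound speed. To see this, note that $w''=(9\vartheta_2W^3-Ww')/(1+W)^2\le-w'/4$ and $w'=-3\sigma(c_s^2-\sigma)$. Using $c_s^2>0.95$ we find
\begin{equation}
(c_s^2)'=w'-\frac{w''}{3(1+w)}+3\sigma^2\ge6\sigma^2-\Big(3c_s^2+\frac14\Big)\sigma\ge-\frac{(3c_s^2+\frac14)^2}{24}\ge-\frac{c_s^4}{2},
\end{equation}
while $1+3c_a^2=3c_s^2-2\ge c_s^2/2$.
\end{enumerate}

\section{Growth of Perturbations}
We follow the two approaches of \cite{BDMSB}. In the first, the fluid is the DE and coexists with matter. In the second, it is the only source of gravity. Results 1 to 3 below hold for a general EoS, and Results 4 and 5 concern the Lambert$W$ model.

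\subsection{Bounds in a two fluid model}
\subsubsection{Perturbation equations}
We neglect anisotropic stress and write $ds^2=(1+2\Phi)dt^2-a^2(1-2\Phi)d{\bf x}^2$. For a Fourier mode $k$, let $\theta_i=k^2u_i/a$ be the velocity divergence of component $i$, and let $\Delta_i=(\delta\rho_i-\dot\rho_iu_i)/\rho_i$ be its rest frame density contrast. Its pressure perturbation is $\delta p_i=c_i^2\rho_i\Delta_i+\dot p_iu_i$, with $c_m=0$ and $c_d=c_s$. We take $w$ and $c_s^2$ to be continuously differentiable in $a$, and $c_s$ may also depend on $k$. The linearized Einstein and conservation equations are \cite{KS,MB,Hu}
\begin{gather}
k^2\Phi=-4\pi Ga^2\sum_i\rho_i\Delta_i,\qquad
\dot\Phi+H\Phi=4\pi G\sum_i(\rho_i+p_i)u_i,\label{einstein}\\
\dot u_i=\Phi+\frac{c_i^2\rho_i\Delta_i}{\rho_i+p_i},\qquad
\frac{d}{dt}(a^3\rho_i\Delta_i)=a^3(\rho_i+p_i)\Big[3(\dot\Phi+H\Phi+\dot Hu_i)-\frac{k^2u_i}{a^2}\Big].\label{cons}
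\end{gather}
We introduce
\begin{equation}
x=\frac{k}{aH},\quad \Gamma=1+\frac{3\ep_m}{x^2},\quad V=Hu_m,\quad S=H(u_m-u_d),\quad
\Phi_d=-\frac{4\pi Ga^2\rho_d\Delta_d}{k^2},
\end{equation}
and note that $\Gamma-1\propto1/a$. Equations (\ref{einstein}) and (\ref{cons}) become the closed system
\begin{equation}\label{sys}
\begin{aligned}
V'&=\Phi-\ep V, &\qquad \Phi'&=-\Phi+\ep V-\ep_dS,\\
S'&=-\ep S+\frac{c_s^2x^2}{\ep_d}\Phi_d, & \Phi_d'&=-\Phi_d+\ep_d(V-\Gamma S).
\end{aligned}
\end{equation}
The coefficients are real, so it suffices to consider real solutions. The curvature perturbation on slices comoving with the matter is $\zeta=\Phi+V$. It and the matter contrast obey
\begin{equation}\label{zeta}
\zeta'=-\ep_dS,\qquad (\Delta_m-3\zeta)'=-x^2V=-\frac{\theta_m}{aH}.
\end{equation}

\par For $c_s=0$ there are solutions $(V,\Phi,\Phi_d,S)=\zeta_0\,(v,\vp,\vp_d,0)$ with constant $\zeta=\zeta_0$, where
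\begin{equation}\label{cold}
v'=\vp-\ep v,\qquad \vp_i'=-\vp_i+\ep_iv,\qquad \vp=\vp_m+\vp_d=1-v .
\end{equation}
We call these cold solutions. If $1+w>0$, equations (\ref{cold}) preserve the positivity of $v$, $\vp_m$ and $\vp_d$. If $1+w>0$ back to $a=0$, the growing cold solution is positive, and it is given by the known integrals (compare \cite{KS,SV})
\begin{equation}\label{growing}
v=\frac Ha\int_0^a\frac{d\tilde a}{H},\qquad \vp_i=\frac1a\int_0^a\ep_iv\,d\tilde a .
\end{equation}
Its matter contrast is $\Delta_m=-\zeta_0D$, where $D=x^2\vp_m/\ep_m$. Since $\ep_m/x^2\propto1/a$, we have $D'=x^2v$ and
\begin{equation}\label{D}
D(a)=k^2\int_0^a\frac{da_1}{a_1^4H(a_1)}\int_0^{a_1}\frac{da_2}{H(a_2)} .
\end{equation}
For $\Lambda$CDM, where $\ep_d=0$, the same formula gives the exact growing mode $D_\Lambda$.

\subsubsection{A monotonic quantity}
Now let $c_s^2>0$ and $1+w>0$, and fix any positive cold solution on the same background. For a solution of (\ref{sys}) we define
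\begin{equation}
T=\frac\Phi\vp,\quad U=\frac Vv,\quad \xi=\vp_dT-\Phi_d,\quad r=\frac{\vp_d}{\vp},\quad
L=\vp_d(\Gamma-r),\quad K=\frac{\ep_d^2}{c_s^2x^2\vp_d},
\end{equation}
and the positive definite quadratic form
\begin{equation}\label{F}
F=\vp T^2+vU^2+\frac{\xi^2}{L}+KS^2=\zeta^2+\vp v\,(U-T)^2+\frac{\xi^2}{L}+KS^2 .
\end{equation}
The second expression follows from $\zeta=\vp T+vU$ and $\vp+v=1$.

\par To differentiate $F$, write $y=U-T$ and $\eta=\xi/L$. Equations (\ref{sys}) and (\ref{cold}) give
\begin{gather}
\vp T'=\ep vy-\ep_dS,\qquad vU'=-\vp y=\zeta-U,\label{TU}\\
\xi'=-\xi+v[r\ep_m-(1-r)\ep_d]\,y+\frac{\ep_dL}{\vp_d}S .
\end{gather}
Next, $L=\vp_m\vp_d/\vp+(\Gamma-1)\vp_d$, and the first term has derivative $r^2\vp_m'+(1-r)^2\vp_d'$. Hence
\begin{equation}\label{Lp}
2L+L'=\frac{\vp_m\vp_d}{\vp}+v[r^2\ep_m+(1-r)^2\ep_d]+(\Gamma-1)\ep_dv .
\end{equation}
Also $KH^2\propto a^2(\rho_d+p_d)^2/(c_s^2\vp_d)$, so that $K'/K-2\ep=-\gamma$, where
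\begin{equation}\label{gamma}
\gamma=\lambda+\frac{\ep_dv}{\vp_d},\qquad \lambda=3+6c_a^2+(\ln c_s^2)' .
\end{equation}
The three parts of $F$ therefore evolve as
\begin{align}
(\vp T^2+vU^2)'&=-(\vp+\ep v)y^2-2\ep_dST,\\
(\xi^2/L)'&=-(2L+L')\eta^2+2v[r\ep_m-(1-r)\ep_d]\,y\eta+2\ep_dS\,\xi/\vp_d,\\
(KS^2)'&=-\gamma KS^2+2\ep_dS\,\Phi_d/\vp_d .
\end{align}
The terms linear in $S$ cancel in the sum, because $\xi+\Phi_d=\vp_dT$. Inserting (\ref{Lp}) and collecting squares, we arrive at the exact identity
\begin{equation}\label{identity}
F'=-\vp y^2-\ep_mv\,(y-r\eta)^2-\ep_dv\,[y+(1-r)\eta]^2
-\Big[\frac{\vp_m\vp_d}{\vp}+(\Gamma-1)\ep_dv\Big]\eta^2-\gamma KS^2 .
\end{equation}
Only the last term can be positive, and only if $\gamma<0$. Since $\gamma>\lambda$, a constant sound speed gives $\gamma>0$ whenever $c_a^2\ge-\frac12$.

\medskip\noindent{\bf Result 1.} {\it Let $1+w>0$ and $\gamma\ge0$ for $a_i\le a\le a_f$. Then, for every $k$ and every solution, $\zeta^2+KS^2\le F\le F(a_i)$. If the solution coincides at $a_i$ with the cold solution of amplitude $\zeta_0\ne0$, then}
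\begin{equation}\label{two}
\cos[\min(k\ell,\pi)]\ \le\ \frac{\zeta}{\zeta_0},\ \frac{V}{v\zeta_0}\ \le\ 1,\qquad
\ell(a)=\int_{a_i}^a\frac{c_s\sqrt{\vp_d}}{\tilde a^2H}\,d\tilde a .
\end{equation}

\par The first statement follows from (\ref{F}) and (\ref{identity}). For the second, scale the solution to $\zeta_0=1$, so that $F(a_i)=1$ and $|\zeta|\le1$. By (\ref{zeta}),
\[
\zeta'^{\,2}=c_s^2x^2\vp_d\,KS^2\le c_s^2x^2\vp_d\,(1-\zeta^2).
\]
Thus $|(\arccos\zeta)'|\le k\ell'$ wherever $|\zeta|<1$, and continuity gives $\arccos\zeta\le k\ell$. Finally, $vU'=\zeta-U$ and $U(a_i)=\zeta(a_i)$ show that $U$ is a weighted average of earlier values of $\zeta$. It therefore obeys the same bounds.

\medskip\noindent{\bf Result 2.} {\it Let $1+w>0$ and $\gamma\ge0$ for $0<a\le a_f$, with the cold solution (\ref{growing}), and let the sound horizon $\int_0c_s\,da/(a^2H)$ be finite. For each $k$ there is exactly one solution, the primordial mode, with $\zeta\to\zeta_0$ and $F\to\zeta_0^2$ as $a\to0$. It satisfies (\ref{two}) with $a_i=0$, and}
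\begin{equation}\label{main}
|\theta_m|\le|\zeta_0|\,\frac{k^2}{a^2}\int_0^a\frac{d\tilde a}{H},\qquad
|\Delta_m|\le|\zeta_0|D+3|\zeta-\zeta_0|\le|\zeta_0|(D+6).
\end{equation}

\par To prove this, take the solutions of Result 1 and let $a_i\to0$. Each has $\Delta_m(a_i)=-\zeta_0D(a_i)$ and $|V|\le v|\zeta_0|$, so each satisfies (\ref{main}) by (\ref{zeta}). Their values at $a_f$ lie in the compact set $F\le\zeta_0^2$. A subsequence therefore converges, locally uniformly in $a$, to a solution obeying (\ref{two}) and (\ref{main}). As $a\to0$ we have $\ell\to0$, so $\zeta\to\zeta_0$, and $\zeta^2\le F\le\zeta_0^2$ gives $F\to\zeta_0^2$. For uniqueness, note that $F-\zeta^2$ is a non-negative quadratic form. The difference of two primordial modes thus has $\zeta\to0$ and $F-\zeta^2\to0$. Its $F$ starts from zero and cannot increase, so the difference vanishes.

\par In an early matter era the usual adiabatic series has $T,U\to\zeta_0$, $\Phi_d=O(\vp_d)$ and $S=O(x^2)$, so it is the primordial mode. The bounds (\ref{main}) involve only $\zeta_0$ and $H(a)$. They do not depend on the sound speed or on how the density is divided between matter and DE. The velocity bound is sharp: it is an equality for $c_s=0$, and by (\ref{two}) it is reached to within a fraction $k^2\ell^2/2$. The constant $6$ is a relativistic term, negligible inside the horizon, where $D\gg1$.

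\par Some restriction on the sound speed is necessary. Start from a cold solution, and let $c_s^2x^2/\ep_d$ be a pulse of area $B$ in $\ln a$, placed at $a_p$. In the limit of zero width, $S$ jumps by $B\vp_d(a_p)\zeta_0$ while the other variables stay continuous. Afterwards $S\propto H$, and
\begin{equation}
\frac{\zeta}{\zeta_0}=1-B\,\frac{\vp_d(a_p)}{H(a_p)}\int_{a_p}^a\ep_dH\,d\ln\tilde a ,
\end{equation}
which is unbounded in $B$, as is $U$. This limit is uniform for large $k$, because $k$ otherwise enters (\ref{sys}) only through $\Gamma$. We may therefore choose $k$ so large that $c_s\le1$ throughout. A related amplification is known in inflation \cite{Cai}.

\subsubsection{Equations of state close to $-1$}
For thawing DE, $c_a^2$ can be so negative that $\gamma<0$. A different energy covers this case. Here $v$ is given by (\ref{growing}) and $\vp=1-v$.

\medskip\noindent{\bf Result 3.} {\it Let $\ep>0$ for $a\le a_f$, and let $\lambda\le0$ for $a_i\le a\le a_f$. Let the DE be unperturbed at $a_i$, with $(V,\Phi,\Phi_d,S)=\zeta_0(v,\vp,0,0)$. If $0<\ep_d\le\ep_m$ on this interval, then $\zeta/\zeta_0$ and $V/(v\zeta_0)$ lie in $(0,1]$ for every $k$. If instead $\ep_d<0$, both exceed $1$ for $a>a_i$.}

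\medskip
Take $\zeta_0=1$, and put $s=S/H$, $s_*=V/(H\Gamma)$ and $M=a\Phi_d$. By (\ref{sys}),
\begin{equation}
s'=PM,\qquad M'=Q(s_*-s),\qquad P=\frac{c_s^2x^2}{a\ep_dH},\qquad Q=a\ep_dH\Gamma .
\end{equation}
Here $P/Q>0$ and $[\ln(P/Q)]'=\lambda-1/\Gamma<0$. The energy $E=(s-s_*)^2+(P/Q)M^2$ therefore obeys $E'\le2\sqrt E\,|s_*'|$. As long as $\Phi>0$, $s_*$ is positive and increasing, because $(V/H)'=\Phi/H$ and $\Gamma$ decreases. Since $\sqrt E=s_*$ at $a_i$, we get $\sqrt E\le s_*$, and hence $0\le S\le2V$. In both cases it follows that $(a\Phi)'=a(\ep V-\ep_dS)\ge0$, so $\Phi$ never reaches zero and these inequalities persist. The claims now follow from $\zeta'=-\ep_dS$ and $vU'=\zeta-U$. The phantom inequality is strict because $s''(a_i)=PQs_*>0$.

\par Results 2 and 3 together cover every constant $w>-1$ with constant $c_s$ up to the present, provided $\Omega_{m0}\ge\frac14$. For $w\ge-\frac12$ we have $\lambda\ge0$. For $-\frac23\le w<-\frac12$, $\ep$ decreases and $\ep_d$ increases. Then $v=\int_0^1[H(a)/H(at)]\,dt$ increases, and so does $\vp_d$. This means $\ep_dv\ge\vp_d$, so $\gamma\ge4+6w\ge0$. For $w<-\frac23$ we have $\lambda<0$ and $\ep_d\le\ep_m$.

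\subsubsection{Comparison with the $\Lambda$CDM and CPL models}
We compare models with equal $H_0$, $\Omega_{m0}$ and $\zeta_0$. If $w>-1$, then $H\ge H_\Lambda$ for $a\le1$. The velocity bound in (\ref{main}) and the function $D$ both decrease when $H$ increases, and $\Lambda$CDM attains the bound. Thus {\it no non-phantom model covered by Result 2 or 3 has larger matter velocities than $\Lambda$CDM, on any scale or at any past time.}

\par For the Lambert$W$ model in $\mathcal R$, with $c_s$ constant or $c_s^2=1+c_a^2$, equation (\ref{jeans}) gives $\lambda\ge2+3c_a^2>0$. Moreover $a^3H^2\ge H_0^2(\Omega_{m0}+\mu\Omega_{d0})$, and $c_s^2$ grows at most like $|\ln a|$ as $a\to0$, so the sound horizon is finite. Result 2 applies, and (\ref{D}) gives
\begin{equation}\label{DL}
D\le\frac{2k^2a}{5H_0^2(\Omega_{m0}+\mu\Omega_{d0})}.
\end{equation}

\par We also need a lower bound for the reference models. As in \cite{BDMSB}, the CPL model is $w=-1.17+0.35(1-a)$. It crosses $w=-1$, where the fluid equations are singular \cite{KunzS}, so we treat its DE as smooth on sub-horizon scales. In both reference models we write
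\begin{equation}
D_{\rm ref}=\frac{2k^2a\,g(a)}{5H_0^2\Omega_{m0}},\qquad g(0)=1 .
\end{equation}
The growth rate $f=1+g'/g$ tends to $1$ as $a\to0$ and satisfies
\begin{equation}\label{f}
f'+f^2+\tfrac12(1-3w\Omega_d)f-\tfrac32\Omega_m=0,\qquad \Omega_m'=3w\Omega_m\Omega_d .
\end{equation}
Substituting $f_*=1-\frac45\Omega_d$ in the left side of the first equation gives $\Omega_d[w(0.9-1.2\Omega_d)-0.5+0.64\Omega_d]$. This is negative for $w\le0$ and $\Omega_d\le\frac34$. Hence $(f-f_*)'\ge-C(f-f_*)$, where $C=f+f_*+\frac12(1-3w\Omega_d)>0$. Since $f-f_*\to0$ as $a\to0$, we obtain $f\ge f_*$. If $w\le-\bar w<0$, integration gives
\begin{equation}\label{g}
g\ge\Omega_m^{4/(15\bar w)} .
\end{equation}
For $\Omega_{m0}=0.3$ and $a\le1$, this yields $g>0.725$ for $\Lambda$CDM ($\bar w=1$) and $g>0.675$ for CPL ($\bar w=0.82$). Combining (\ref{mu}), (\ref{DL}) and (\ref{g}), we reach the following conclusion.

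\medskip\noindent{\bf Result 4.} {\it Let the Lambert$W$ fluid have any constant $c_s^2\ge0$, or $c_s^2=1+c_a^2$, and let $\Omega_{m0}=0.3$. For all $k$ and all $a\le1$, the primordial mode obeys $|\Delta_m|\le|\zeta_0|(D+6)$, where}
\begin{equation}\label{numbers}
\begin{array}{lll}
D<0.65\,D_\Lambda,\qquad & D<0.70\,D_{\rm CPL}\qquad & \mbox{for fit I},\\[2pt]
D<0.89\,D_\Lambda, & D<0.95\,D_{\rm CPL} & \mbox{everywhere in }\mathcal R .
\end{array}
\end{equation}

\par The wavenumber $k=0.01\,{\rm Mpc}^{-1}$ of \cite{BDMSB} has $k>38H_0$ for $H_0\le78\,{\rm km\,s^{-1}Mpc^{-1}}$. For this mode the constant $6$ is less than $0.005D_{\rm ref}$ today.

\par The ordering in (\ref{numbers}) is the opposite of that reported in \cite{BDMSB}. The two treatments differ in two ways. First, the two fluid equations used there are sub-horizon equations that omit the factors $1+w$ and the pressure terms in the friction, all of which are kept in (\ref{sys}). Second, the models are there given equal density contrasts at an early time, rather than equal $\zeta_0$. For $\vartheta_1<0$, equation (\ref{rho}) shows that $a^3H^2$ diverges faster than any power of $1/a$ as $a\to0$. Then $D$ and $\ell^2$ are $o(a)$, and $\Delta_m/(\zeta_0D_\Lambda)\to0$. Matching the early contrasts thus gives the Lambert$W$ model a larger primordial amplitude, by a factor that diverges as the matching time is moved back.

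\subsection{Bounds in a single fluid model}
We now set $\ep_m=\vp_m=0$, so that $\Phi_d=\Phi$ and $\xi=0$, while $V$ describes test particles. The identity (\ref{identity}) remains valid with the term $\xi^2/L$ removed from $F$, and with $\eta=0$ and $r=1$. Result 1, the construction of the primordial mode and the velocity bound then carry over unchanged. For fit II, Result 1 applies to every constant sound speed on $0.01\le a\le1$.

\par Pressure is known to obstruct clustering in unified models \cite{Sandvik,PB}. Here this effect can be bounded without approximation. Put $Y=V-S$ and $j=k^2/k_J^2-1$. Equations (\ref{sys}) give
\begin{equation}
(a\Phi)'=a\ep Y,\qquad (Y/H)'=-j\Phi/H .
\end{equation}
Inside the Jeans length, where $j>0$, it follows with the help of (\ref{bg}) that
\begin{equation}\label{Gp}
\mathcal G=a^2\Big(\Phi^2+\frac{\ep Y^2}{j}\Big)\qquad\mbox{satisfies}\qquad
\mathcal G'=-\Big(1+3c_a^2+\frac{j'}{j}\Big)\frac{a^2\ep Y^2}{j}.
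\end{equation}
By (\ref{einstein}), $a\Phi$ is proportional to the mass perturbation $a^3\rho_d\Delta_d$, which for ordinary matter would grow like $a$.

\medskip\noindent{\bf Result 5.} {\it Consider either the region $\mathcal R$ on $0<a\le1$, with constant $c_s>0$ or with $c_s^2=1+c_a^2$, or fit II on $0.04\le a\le1$, with constant $c_s>0$. Once $k>k_J$, every solution obeys $|a\Phi|\le\sqrt{\mathcal G}$, with $\mathcal G$ non-increasing. In $\mathcal R$, if $k^2=2k_J^2$ at $a=a_J$, the primordial mode satisfies}
\begin{equation}\label{freeze}
|\Phi|\le\sqrt3\,\frac{a_J}{a}\,|\zeta_0|\qquad\mbox{for }a_J\le a\le1 .
\end{equation}

\par The first statement follows from (\ref{Gp}), since Section II gives $c_a^2>-\frac13$ and $j'\ge0$. At $a_J$ we have $j=1$ and $K=\ep/(2\vp)$. The Cauchy-Schwarz inequality gives $Y^2\le(v+1/K)(vU^2+KS^2)$, and so $\mathcal G\le a_J^2(\ep v+2\vp)F$. In $\mathcal R$ the function $\ep$ is non-increasing, so $v\le\int_0^1t^{\ep(a)}dt=1/(1+\ep)$. Hence $\ep v+2\vp<3$, and (\ref{freeze}) follows from $F\le\zeta_0^2$.

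\par As an example, take fit I with $k>38H_0$, and with $c_s^2=1$ or $c_s^2=1+c_a^2$. At $a=0.03$, equations (\ref{eos}) and (\ref{rho}) give $w=0.587$ and $a^3H^2=8.81H_0^2$. Thus $2k_J^2<1400H_0^2<k^2$ there, and $a_J<0.03$. The present contrast is then
\begin{equation}
|\Delta_d|=\tfrac23x^2|\Phi|<0.035\,x^2|\zeta_0| .
\end{equation}
By (\ref{g}), the matter contrast of $\Lambda$CDM with $\Omega_{m0}=0.3$ exceeds $0.96\,x^2|\zeta_0|$. The single fluid reaches less than $4\%$ of this value.

\par For fit II we have $w<0$, so $a^3H^2\le H_0^2$ and $c_s^2k_J^2\le37.5H_0^2$ for $a\ge0.04$. For every mode with $c_sk>6.2H_0$, and for any initial data, the envelope $\sqrt{\mathcal G}$ of the mass perturbation therefore cannot grow between redshift $24$ and today. Over the same period the $\Lambda$CDM mass perturbation grows by a factor of more than $18$.

\section{Discussion}
We have found a quadratic form in the relativistic perturbations of dust and a fluid that cannot increase when $1+w>0$ and $\gamma\ge0$. It shows that the zero sound speed solution bounds the matter velocity on all scales, and it gives the inequalities (\ref{main}) between growth and expansion history. A second argument covers equations of state close to $-1$, and shows that the ordering is reversed for a phantom fluid. The bound also fails if the sound speed is allowed to vary arbitrarily. Since redshift space distortions measure $\theta_m$, a velocity above the bound would exclude all the covered non-phantom models with the given $H(a)$ and $\zeta_0$ at once.

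\par For the Lambert$W$ model, the bounds replace a calculation at one wavenumber by statements valid for all wavenumbers, all constant sound speeds and the whole region $\mathcal R$. At equal primordial amplitude, the two fluid model forms less structure than the $\Lambda$CDM and CPL models. The single fluid does not cluster like matter inside its Jeans length, for either published fit.

\par These results are limited to linear theory with two components, without anisotropic stress and without a crossing of $w=-1$. They bound amplitudes, not the logarithmic growth rate. The numerical comparisons hold $H_0$ fixed, as well as $\Omega_{m0}$ in the two fluid case, and they omit radiation from all the models. They are therefore not a fit to data. Whether an identity like (\ref{identity}) exists for several fluids with pressure remains open.

\end{document}
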